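\documentclass[prd,aps]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\newcommand{\W}{\mathcal{W}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{\Large \bf Quasi-normal modes of smooth barriers from finite sums of triangular barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The quasi-normal modes (QNMs) of a class of smooth barriers, which includes the Ellis--Bronnikov, Regge--Wheeler and Zerilli potentials, are recovered from real, finite sums of triangular barriers. Such sums are solvable in Airy functions, but earlier piecewise linear and step approximations were found to have spectra that do not approach the true one. We first give explicit heights for $N$ equally spaced triangles and prove that the QNMs converge, with no spurious limits, everywhere off the negative imaginary axis. The error in a simple mode is at most $N^{-2+o(1)}$. Next, for any $\Gamma,\delta>0$, we construct a finite sum, arbitrarily close to the smooth barrier, whose QNMs in the whole region $\im\omega\geq-\Gamma$, $|\re\omega|\geq\delta$ are \emph{exactly} those of the smooth barrier. This also holds for step potentials. Finally, we show that the exception of the imaginary axis cannot be removed for any symmetric, finite-range approximation of the Ellis--Bronnikov potential, and that an abrupt cut-off drives the modes to the real axis however fine the mesh.
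\end{abstract}

\maketitle

\section{\bf INTRODUCTION}

\noindent A bell which has been filed down very slightly sounds much as it did before. It is tempting to conclude that its complex ringing frequencies, the quasi-normal modes, have hardly moved. For a system which radiates into an infinite medium this conclusion can be badly wrong. The mode functions grow with distance, and so they respond strongly to small changes made far away.

\noindent In gravitational physics the study of these modes goes back to the perturbation equations of Regge and Wheeler \cite{regge} and Zerilli \cite{zerilli}, and to the ringing seen by Vishveshwara \cite{vishu}. Solvable stand-ins for the true potential were soon introduced, such as the rectangular barrier of Chandrasekhar and Detweiler \cite{chandra} and the P\"oschl--Teller fit of Ferrari and Mashhoon \cite{ferrari}. In 2019, Dutta Roy, Das and Kar \cite{ddk} added the symmetric triangular barrier. They wrote its QNM condition in Airy functions, realised it in a `sandwich' wormhole, and fitted it to the Ellis--Bronnikov potential \cite{ellis}. The fit gives a rough value of the fundamental mode (the damping rate in their Table V is off by about $30\%$ for $\ell=2$) and comes with no error estimate.

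\noindent The obvious remedy is to use more pieces, and the experience with it has been negative. In 1996 Nollert \cite{nollert} replaced the Regge--Wheeler potential by finer and finer steps. He tried equal steps with a linear taper, and unequal steps with and without an exponential damping factor. In every case the modes lined up along the real axis and did not approach the Schwarzschild values. Since potentials with discontinuities are expected to have complete sets of modes \cite{ching}, he asked whether such an enlarged spectrum could be obtained in some other way which leaves the original modes intact. Daghigh, Green and Morey \cite{daghigh} met the same failure with continuous, piecewise linear potentials, and the instability has been reported again for parabolic pieces and for steps \cite{parabolic}. It has been related to the effect of discontinuities on high overtones \cite{qian1}, to the pseudospectrum \cite{jaramillo} and to distant perturbations \cite{cheung}. The displaced spectrum of the truncated Regge--Wheeler potential has recently been worked out in detail \cite{li,qian2}. Convergent discretisations are known when the potential has a fixed finite range \cite{bmr}. For the long-range potentials of wormholes and black holes, we know of no real piecewise approximation whose spectrum has been shown to converge.

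\noindent Here we construct one. The triangles are equally spaced, and their heights are switched off by an analytic window. We prove that the QNMs then converge, and that a small adjustment of the heights makes them exact in any region $\im\omega\geq-\Gamma$, $|\re\omega|\geq\delta$. Corners and jumps are therefore no obstacle in themselves.

\noindent Several classical ideas enter the proof. The window is related to Zel'dovich's Gaussian regularisation of resonant states \cite{zeldovich} and to Lindel\"of's summation of divergent series \cite{lindelof}. The local reflection amplitude comes from the variable phase method \cite{calogero}. Complex scaling \cite{aguilar} cannot be applied directly to a potential with corners, so we rotate the \emph{index of the cell} instead, by means of the Abel--Plana contour \cite{lindelof}. Our converse result is modelled on Jentzsch's theorem on the zeros of partial sums of a power series \cite{jentzsch}.

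\noindent The article is arranged as follows. Section II introduces the barriers and the associated wormholes. Section III recalls the definition of the QNMs and gives the Airy function condition. Section IV constructs the outgoing wave on a uniformly sampled tail. In Section V we prove convergence (Result 1) and exact agreement (Result 2), and then find what no approximation of this kind can achieve (Results 3 and 4). Sections VI and VII contain a discussion and the conclusion.

\section{POLYGONAL AND SMOOTH BARRIER POTENTIALS}

\noindent Let $\Lambda(y)=\max(0,1-|y|)$. By a \emph{polygonal barrier} we mean a sum of $N=2J+1$ overlapping symmetric triangular barriers of half-width $h$,
\begin{equation}\label{P}
P(x)=\sum_{j=-J}^{J}v_j\,\Lambda\Big(\frac{x}{h}-j\Big),\qquad v_j\geq0 .
\end{equation}
It is linear on each cell $[jh,(j+1)h]$ and vanishes for $|x|\geq X+h$, where $X=Jh$. The barrier of \cite{ddk} is the case $J=0$.

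\noindent Every even, non-zero $P$ belongs to a sandwich wormhole. For the line element
\begin{equation}
ds^2=-dt^2+dx^2+r^2(x)\,d\Omega^2
\end{equation}
the spherically symmetric scalar wave sees the potential $r''/r$ \cite{ddk}. The solution of $r''=Pr$ with $r(0)>0$, $r'(0)=0$ is even, positive and convex, and is linear with non-zero slope outside the barrier. We fix $r(0)$ so that this slope is $\pm1$. Then $r=|x|+\mathrm{const}$ outside, and the spacetime there is flat. The relation between height and width found in \cite{ddk} arises only if the additive constant is required to vanish.

\noindent Let us now describe the potentials to be approximated. We call $V$ a \emph{smooth barrier} if it is positive and real analytic on the real line, and if $V(z)$ and $V(-z)$ continue analytically to a half-plane $\re z>R_0>0$, with
\begin{equation}\label{H}
|V(\pm z)|\leq C_\theta|z|^{-2}\qquad(\re z>R_0,\ |\arg z|\leq\theta)
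\end{equation}
for every $\theta<\pi/2$. The Ellis--Bronnikov potential
\begin{equation}\label{EB}
V(x)=\frac{\ell(\ell+1)}{x^2+b_0^2}+\frac{b_0^2}{(x^2+b_0^2)^2}
\end{equation}
is clearly of this kind for every $\ell\geq0$.

\noindent So are the Regge--Wheeler and Zerilli potentials. They are positive for $r>r_h$, rational in $r$, zero at the horizon $r=r_h$ and $O(r^{-2})$ at infinity. With $y=r/r_h-1$ and $\zeta=x/r_h-1$, the tortoise coordinate is given by $y+\log y=\zeta$. For large $\re\zeta$ the map $y\mapsto\zeta-\log y$ is a contraction of the disc $|y-\zeta|\leq|\zeta|/2$. Thus $y$ is analytic in $\zeta$ and $|y|\geq|\zeta|/2$. For large negative $\re\zeta$ the equation $ye^y=e^\zeta$ gives $y$ as a convergent power series in $e^\zeta$ with no constant term. Hence (\ref{H}) holds at both ends.

\noindent Given a smooth barrier, we choose the heights in (\ref{P}) to be
\begin{equation}\label{heights}
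v_j=w(jh),\qquad w=V\chi,\qquad \chi(x)=1-\Big(1-e^{-(|x|/L)^p}\Big)^n ,
\end{equation}
where $1<p\leq2$ and $n$ is a positive integer. The window $\chi$ decreases from $1$ to $0$ as $|x|$ grows. For $p=2$, $n=1$ it is a Gaussian. We always take $h\leq1$, in units of $b_0$ or $r_h$, say. Then $0\leq P\leq C/(1+x^2)$. It follows that $P\to V$, both uniformly and in $L^1$, when $h\to0$ and $L,X\to\infty$.

\section{QUASINORMAL MODES AND THE WRONSKIAN}

\subsection{Quasi-normal modes}

\noindent With the time dependence $e^{-i\omega t}$, the wave equation in a real, integrable potential $U$ becomes
\begin{equation}\label{ode}
\psi''+(\omega^2-U)\psi=0 .
\end{equation}
For $\im\omega\geq0$, $\omega\neq0$, there are unique outgoing solutions $f_\pm\sim e^{\pm i\omega x}$ as $x\to\pm\infty$. The function $m=e^{-i\omega x}f_+$ obeys the standard equation \cite{deift}
\begin{equation}\label{volt}
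m(x)=1+\int_x^\infty k(y-x)U(y)m(y)\,dy,\qquad k(t)=\frac{e^{2i\omega t}-1}{2i\omega}=\int_0^te^{2i\omega\tau}d\tau .
\end{equation}
The Wronskian $\W_U=f_-f_+'-f_-'f_+$ equals $2i\omega-\int Um\,dx$. Iterating (\ref{volt}) gives
\begin{equation}\label{born}
\W_U(\omega)=2i\omega-\sum_{j\geq1}\int_{x_1<\dots<x_j}U(x_1)\,k(x_2-x_1)\,U(x_2)\cdots k(x_j-x_{j-1})\,U(x_j)\,d^jx .
\end{equation}
If $U$ has finite range, or decays faster than every exponential, these formulae hold for all $\omega$ and $\W_U$ is entire. For a smooth barrier we shall see that $\W_V$ continues analytically to the cut plane
\begin{equation}
\Pi=\mathbb{C}\setminus\{-i\kappa:\kappa\geq0\}.
\end{equation}
The QNMs are the zeros of the continued Wronskian, and we always count them with multiplicity. They are symmetric under $\omega\to-\bar\omega$. If $U\geq0$ there are none with $\im\omega\geq0$, $\omega\neq0$. Indeed, a zero in the upper half-plane would be a bound state, while on the real axis $2i\omega/\W_U$ is the transmission amplitude and so $|\W_U|\geq2|\omega|$.

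\noindent We shall need two consequences of (\ref{born}). For $\kappa\geq0$ put
\begin{equation}
Q_U(\kappa)=\iint_{x<y}e^{2\kappa(y-x)}|U(x)U(y)|\,dx\,dy .
\end{equation}
If $\im\omega\geq-\kappa$, then $|k(t)|\leq e^{2\kappa t}/|\omega|$ for $t\geq0$, and summing the series gives
\begin{equation}\label{upper}
|\W_U-2i\omega|\leq\|U\|_1+\frac{Q_U(\kappa)}{|\omega|}\,e^{\|U\|_1/|\omega|}.
\end{equation}
On the imaginary axis $k$ is positive. For a finite-range $U\geq0$ and $\kappa>0$, the term $j=2$ alone therefore gives
\begin{equation}\label{lower}
2\kappa-\W_U(-i\kappa)\geq\frac{Q_U(\kappa)-Q_U(0)}{2\kappa}.
\end{equation}

\subsection{The Airy function condition}

\noindent On the $j$-th cell of (\ref{P}), let $c_j$ be the real cube root of the slope $(v_{j+1}-v_j)/h$, with $v_{\pm(J+1)}=0$. In the variable $\xi=(P(x)-\omega^2)/c_j^2$, equation (\ref{ode}) is Airy's equation. The vector $(\psi,\psi')^T$ is carried across the cell by
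\begin{equation}
M_j=Y_j(jh+h)\,Y_j(jh)^{-1},\qquad
Y_j(x)=\begin{pmatrix}\mathrm{Ai}(\xi)&\mathrm{Bi}(\xi)\\ c_j\mathrm{Ai}'(\xi)&c_j\mathrm{Bi}'(\xi)\end{pmatrix}.
\end{equation}
When $c_j=0$ the usual trigonometric matrix is used. The QNMs of $P$ are then the roots of
\begin{equation}\label{airy}
\begin{pmatrix}-i\omega&1\end{pmatrix}M_JM_{J-1}\cdots M_{-J-1}\begin{pmatrix}1\\-i\omega\end{pmatrix}=0 .
\end{equation}
This is the matching condition of \cite{daghigh}. For $J=0$ it splits into the even and odd conditions of \cite{ddk}. Our task is to locate its roots.

\section{OUTGOING WAVES ON A UNIFORMLY SAMPLED TAIL}

\subsection{The reflection amplitude}

\noindent Writing $\psi=A+B$ and $\psi'=i\omega(A-B)$ turns (\ref{ode}) into
\begin{equation}\label{AB}
A'=i\omega A+\frac{U}{2i\omega}(A+B),\qquad B'=-i\omega B-\frac{U}{2i\omega}(A+B).
\end{equation}
The ratio $\rho=B/A$ obeys $\rho'=-2i\omega\rho-U(1+\rho)^2/(2i\omega)$. Conversely, let $\im\omega>0$ and let $\rho$ be a bounded solution, on a half-line $x\geq x_0$, of
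\begin{equation}\label{ric}
\rho(x)=\frac1{2i\omega}\int_x^\infty e^{2i\omega(y-x)}U(y)\big(1+\rho(y)\big)^2dy .
\end{equation}
Then $\rho\to0$ at infinity, and differentiation shows that the outgoing solution is
\begin{equation}\label{jost}
f_+=e^{i\omega x}(1+\rho)E,\qquad f_+'=i\omega e^{i\omega x}(1-\rho)E,\qquad
E(x)=\exp\Big[-\frac1{2i\omega}\int_x^\infty U(1+\rho)\,dy\Big].
\end{equation}
For $\im\omega<0$ the kernel in (\ref{ric}) grows exponentially. We must rewrite the equation so that the cancellations between different cells become visible.

\subsection{Turning the sum over cells into a contour integral}

\noindent Fix $0<\theta<\pi/2$, $0<\gamma\leq1$ and $\Gamma>0$. Let $d_h(\omega)$ be the distance from $\re\omega$ to the nearest Bragg frequency $\pi l/h$, $l\in\mathbb{Z}$. We shall work in the regions
\begin{align}
G&=\{\omega:\ |\im\omega|\leq\Gamma,\ \ |\re\omega|\sin\theta+\im\omega\cos\theta\geq\gamma\},\\
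G_h&=\{\omega:\ |\im\omega|\leq\Gamma,\ \ d_h(\omega)\sin\theta+\im\omega\cos\theta\geq\gamma\}\subset G .
\end{align}
Thus $G$ is a horizontal strip with a wedge around the negative imaginary axis removed. In $G_h$ the same wedge is removed at every Bragg frequency. The two regions coincide for $|\re\omega|\leq\pi/(2h)$, and $|\omega|\geq\gamma$ in both.

\noindent Let $K_l$ be the part of $G_h$ in which $\nu=\omega-\pi l/h$ satisfies $0\leq\re\nu\leq\pi/h$. It is convex, and it has interior points in the upper half-plane when $h$ is small, as we assume. On $K_l$,
\begin{equation}\label{two}
\im(\nu e^{i\theta})\geq\gamma,\qquad \im\big((\nu-\pi/h)e^{-i\theta}\big)\geq\gamma .
\end{equation}

\noindent Next, for $R\geq1$, let $S$ be the closed sector $|\arg(z-R)|\leq\theta$, and put $x_0=R+1$. Let $\mathcal{B}$ be the space of bounded continuous functions $g(z,s)$ on $S\times[0,h]$ which are analytic in $z$ inside $S$. We use the two norms
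\begin{equation}
\|g\|_\eta=\sup e^{-\eta|z|}|g(z,s)|,\qquad \eta=0\ \text{or}\ \eta=\gamma .
\end{equation}
The space is complete in the first. We assume that the potential is generated by some $u\in\mathcal{B}$, in the sense that
\begin{equation}\label{gen}
U(jh+s)=u(jh,s)\qquad(jh\geq R,\ 0\leq s<h).
\end{equation}
The potential may thus have a corner or a jump at every node. Only its dependence on the position of the cell has to be analytic.

\noindent Let $\mathcal{C}$ be the contour which comes in along the ray $t=h/2+\tau e^{i\theta}$ and goes out along the ray $t=h/2+\tau e^{-i\theta}$, $\tau\geq0$. If $z\in S$ and $t\in\mathcal{C}$, then $z+t\in S$. For $\omega\in K_l$ define
\begin{equation}\label{T}
(Tg)(z,s)=\frac1{2i\omega}\bigg[\int_s^he^{2i\omega(\sigma-s)}g(z,\sigma)\,d\sigma
+\int_{\mathcal C}\frac{dt}{h}\,\frac{e^{2i\nu t}}{e^{2\pi it/h}-1}\int_0^he^{2i\omega(\sigma-s)}g(z+t,\sigma)\,d\sigma\bigg].
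\end{equation}

\noindent On the upper ray the denominator has modulus at least
\[
c_\theta=\inf_{\tau\geq0}\big|1+\exp(2\pi i\tau e^{i\theta})\big| .
\]
This is positive, since the exponential equals $1$ at $\tau=0$, has modulus less than $1$ afterwards, and tends to zero. On the lower ray we write the fraction as $e^{2i(\nu-\pi/h)t}/(1-e^{-2\pi it/h})$, whose denominator has the same lower bound. By (\ref{two}), on both rays,
\begin{equation}
\bigg|\frac{e^{2i\nu t}}{e^{2\pi it/h}-1}\bigg|\leq\frac{e^{\Gamma}}{c_\theta}\,e^{-2\gamma\tau}.
\end{equation}
Also $|e^{2i\omega(\sigma-s)}|\leq e^{2\Gamma}$ and $|g(z+t,\sigma)|\leq\|g\|_\eta\, e^{\eta(|z|+1+\tau)}$. The factor $1/h$ is cancelled by the length of the $\sigma$ integral. Hence $T$ maps $\mathcal B$ into itself, and
\begin{equation}\label{Tnorm}
\|Tg\|_\eta\leq\frac{C_0}{|\omega|}\,\|g\|_\eta\qquad(\eta=0,\gamma).
\end{equation}
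The constant $C_0$ depends on $\theta$, $\gamma$ and $\Gamma$, but not on $h$, $l$ or $R$.

\noindent When $\im\omega>0$ the contour can be closed to the right. On a vertical segment $\re t=(j+\frac12)h$ the fraction has modulus
\[
e^{-2\,\im\nu\,\re t}\;\frac{e^{-2\,\re\nu\,\im t}}{1+e^{-2\pi\,\im t/h}}\leq e^{-2\,\im\nu\,\re t},
\]
because $0\leq\re\nu\leq\pi/h$. The segment has length $O(j)$, so its contribution vanishes as $j\to\infty$. The poles at $t=jh$, where $e^{2i\nu t}=e^{2i\omega jh}$, give
\begin{equation}\label{sum}
2i\omega\,(Tg)(z,s)=\int_s^he^{2i\omega(\sigma-s)}g(z,\sigma)\,d\sigma+\sum_{j\geq1}\int_0^he^{2i\omega(jh+\sigma-s)}g(z+jh,\sigma)\,d\sigma .
\end{equation}
When $z$ is a node, this is the integral in (\ref{ric}), written cell by cell.

\subsection{Solving the integral equation}

\noindent Suppose that
\begin{equation}\label{small}
\|u\|_0\leq\frac{\gamma}{6C_0}.
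\end{equation}
On the ball $\|\rho\|_0\leq1/2$ we have $|1+\rho|^2\leq9/4$ and $|(1+\rho)^2-(1+\tilde\rho)^2|\leq3|\rho-\tilde\rho|$. By (\ref{Tnorm}), the map $\rho\mapsto T[u(1+\rho)^2]$ sends this ball into itself and is a contraction with constant $1/2$. Its fixed point satisfies
\begin{equation}\label{rhobound}
\|\rho\|_0\leq\frac{3\gamma}{8|\omega|}.
\end{equation}
The iterates converge uniformly in $\omega$, so $\rho$ is continuous on $K_l$ and analytic inside it.

\noindent If $\tilde u$ also obeys (\ref{small}), subtracting the two fixed point equations gives
\[
\|\rho-\tilde\rho\|_\gamma\leq\frac12\|\rho-\tilde\rho\|_\gamma+\frac{9C_0}{4\gamma}\|u-\tilde u\|_\gamma .
\]
Therefore
\begin{equation}\label{stab}
\|\rho-\tilde\rho\|_\gamma\leq\frac{9C_0}{2\gamma}\,\|u-\tilde u\|_\gamma .
\end{equation}
This is the key estimate. Within the class (\ref{gen}), (\ref{small}), distant changes of the potential are exponentially \emph{suppressed}, even when $\im\omega<0$.

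\noindent Put $\rho(jh+s)=\rho(jh,s)$ on $x\geq x_0$. For $\im\omega>0$ this function solves (\ref{ric}), by (\ref{sum}). The expressions (\ref{jost}) are analytic throughout the interior of $K_l$, since $\rho$ is bounded and $U$ is integrable. They therefore give the analytic continuation of $f_+$ and $f_+'$ to $K_l$.

\noindent A smooth barrier is itself generated by $u_V(z,s)=V(z+s)$, for any $h$, and (\ref{small}) holds when $R$ is large. Each point of $K_l$ below the real axis is joined to the upper half-plane by a vertical segment in $K_l$. The continuations obtained with different parameters thus agree. Every point of $\Pi$ is an interior point of some $G_h$, so $f_+$ is analytic on $\Pi$. The same is true of $f_-$, by reflection, and hence of $\W_V$. Finally, (\ref{T}) uses only values of $g$ at points with real part at least $\re z$. By (\ref{H}), $\rho(x)\to0$ uniformly on $K_l$, and so
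\begin{equation}\label{asym}
e^{-i\omega x}f_+(x,\omega)\to1\quad\text{as }x\to+\infty,\quad\text{locally uniformly for }\omega\in\Pi .
\end{equation}

\section{FINDING THE QUASI-NORMAL MODES}

\noindent We now compare $V$ with the polygonal barrier (\ref{P}), (\ref{heights}). We impose the conditions
\begin{equation}\label{cond}
p\,\theta\leq\frac\pi2,\qquad L\geq2^n,\qquad (X/L)^p\geq(2\Gamma+1)X>0,
\end{equation}
and define
\begin{equation}\label{eps}
\epsilon=h^2+\Big(\frac{n}{\gamma L}\Big)^{pn}.
\end{equation}
Since $n\leq\log_2L$, this tends to zero with $h$ and $1/L$. In the next two subsections $h$ and $1/L$ are small, and all constants depend only on $V$, $\theta$, $\gamma$ and $\Gamma$.

\subsection{Matching the three regions}

\noindent Let region I be $x<-x_0$, region II be $|x|\leq x_0$ and region III be $x>x_0$. All estimates below are uniform for $\omega\in G_h$.

\medskip
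\noindent\textbf{Region III:}

\noindent Let $P_\infty$ be the polygon with $J=\infty$. It is generated by
\begin{equation}
u_P(z,s)=\Big(1-\frac sh\Big)w(z)+\frac sh\,w(z+h),
\end{equation}
where $|x|$ is replaced by $z$ in $\chi$. On $S$ the quantity $\zeta=(z/L)^p$ has $\re\zeta\geq0$, so $|1-e^{-\zeta}|\leq\min(2,|\zeta|)$. This yields two bounds:
\begin{equation}\label{chi}
|1-\chi(z)|\leq\frac{2^n|z|}{L}\leq|z|,\qquad
|1-\chi(z)|\leq\Big|\frac zL\Big|^{pn}\leq\Big(\frac n{\gamma L}\Big)^{pn}e^{\gamma|z|}.
\end{equation}
The first follows by treating $|z|\leq L$ and $|z|\geq L$ separately. The second uses $y^{pn}e^{-\gamma y}\leq(pn/e\gamma)^{pn}$ and $p<e$.

\noindent The first bound gives $|w(z)|\leq C/|z|$. Hence a single value of $R$ makes both $u_V$ and $u_P$ satisfy (\ref{small}), for all the allowed $h,L,n,p$. We fix such an $R$, so large that the unit discs centred in $S$ lie in the region (\ref{H}). By Cauchy's estimate $V''$ is bounded on $S$, and linear interpolation of $V$ has error $O(h^2)$ there. Together with the second bound, this gives $\|u_P-u_V\|_\gamma\leq C\epsilon$. From (\ref{stab}),
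\begin{equation}\label{rhodiff}
|\rho_{P_\infty}(x_0)-\rho_V(x_0)|\leq C\epsilon .
\end{equation}

\noindent It remains to remove the triangles with $j>J$. On the real axis $\chi\leq ne^{-(|x|/L)^p}$. By (\ref{cond}), the difference $P_\infty-P$, which vanishes for $|x|\leq X$, is at most $Cne^{-(2\Gamma+1)|x|}$. Let $m_\infty$ and $m$ be the solutions of (\ref{volt}) for $P_\infty$ and $P$. Since $\int P_\infty\leq C$, equations (\ref{jost}) and (\ref{rhobound}) show that $m_\infty$, $E$ and $1/E$ are uniformly bounded for $x\geq x_0$. The difference $\Delta=m_\infty-m$ obeys
\begin{equation}\label{Delta}
\Delta(x)=\int_x^\infty k(y-x)\big[(P_\infty-P)\,m_\infty+P\Delta\big](y)\,dy .
\end{equation}
Using $|k(t)|\leq e^{2\Gamma t}/\gamma$, we find for $x\geq x_0$
\begin{equation}
e^{2\Gamma x}|\Delta(x)|\leq Cne^{-X}+\frac1\gamma\int_x^\infty P(y)\,e^{2\Gamma y}|\Delta(y)|\,dy .
\end{equation}
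Gronwall's inequality gives $e^{2\Gamma x}|\Delta|\leq Cne^{-X}$. Differentiating (\ref{Delta}) gives the same bound for $\Delta'$. Now (\ref{cond}) implies $X\geq L^{p/(p-1)}\geq L^2$ and $n\leq\log_2L$. Hence $ne^{-X}\leq CL^{-2n}\leq C\epsilon$.

\noindent We normalise the outgoing solution as $\psi_+=f_+/E(x_0)$. For $V$ we use its own factor $E$, and for $P$ we use that of $P_\infty$. The amplitudes of $\psi_+$ are then
\begin{equation}\label{data}
(A_+,B_+)\big|_{x_0}=e^{i\omega x_0}\big(1,\rho_V(x_0)\big)
\end{equation}
for $V$, and the same up to $O(\epsilon)$ for $P$.

\medskip
\noindent\textbf{Region I:}

\noindent The same argument applies to $V(-x)$, and we take $R$ large enough for both ends. It gives a normalised solution $\psi_-$, with the roles of $A$ and $B$ interchanged.

\medskip
\noindent\textbf{Region II:}

\noindent This interval is fixed, and $|P-V|\leq C\epsilon$ on it. In (\ref{AB}) the free propagator is bounded, because $|\im\omega|\leq\Gamma$, and the coupling is $O(1/|\omega|)$. By Gronwall's inequality the amplitudes for $P$ and $V$ differ by $O(\epsilon)$ throughout the interval. In the same way, (\ref{rhobound}) and (\ref{data}) show that the amplitudes for $V$ differ from those of the free waves $e^{\pm i\omega x}$ by $O(1/|\omega|)$.

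\noindent Consider $D=A_+B_--A_-B_+$, which is the Wronskian of $\psi_-$ and $\psi_+$ divided by $2i\omega$. It differs from $\W$ by an analytic factor without zeros, so its zeros are the QNMs. We have shown that
\begin{equation}\label{D}
D_P=D_V+O(\epsilon)\quad\text{on }G_h,\qquad D_V=1+O(1/|\omega|)\quad\text{on }G .
\end{equation}
The second statement holds on all of $G$ because $D_V$ does not depend on $h$.

\noindent Thus $V$ has finitely many QNMs in $G$. Suppose that none lies on the boundary, which can be arranged by a slight change of $\gamma$ and $\Gamma$. Near a zero $\omega_*$ of order $\mu$ we have $|D_V|\geq c|\omega-\omega_*|^\mu$. Away from its zeros, $|D_V|$ is bounded below on $G$. Rouch\'e's theorem now gives the following.

\medskip
\noindent\textbf{Result 1 (convergence).} \emph{Let $V$ be a smooth barrier with no QNM on the boundary of $G$. Let $P$ be given by (\ref{P}), (\ref{heights}) and (\ref{cond}), with $h$ and $1/L$ sufficiently small. Then $P$ has exactly $\mu$ QNMs within a distance $C\epsilon^{1/\mu}$ of each QNM of $V$ in $G$ of multiplicity $\mu$. It has no other QNMs in $G_h$.}
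\medskip

\noindent For modes with $|\im\omega|<|\re\omega|$ one may take $p=2$ and $\theta=\pi/4$. All the Ellis--Bronnikov frequencies tabulated in \cite{ddk} are of this kind. With $n$ fixed, $L=h^{-1/n}$ and $J=\lceil(2\Gamma+1)L^2/h\rceil$, the error in a simple mode is $O(h^2)=O(N^{-2n/(n+2)})$.

\noindent A single sequence can also capture all the modes. For $q=1,2,\dots$ take
\begin{equation}\label{univ}
p=1+\frac1q,\qquad n=q^2,\qquad L=e^{3q^2},\qquad h=e^{-q^4},\qquad J=\lceil L^{2q+1}/h\rceil .
\end{equation}
Then $(X/L)^p\geq LX$, so (\ref{cond}) holds for large $q$ whatever the values of $\theta$ and $\Gamma$. For large $q$ we also have $\epsilon\leq h^2+(n/\gamma)^ne^{-3n^2}\leq2h^2$, while $\log N=q^4+O(q^3)$. Every compact subset of $\Pi$ lies in some $G$. Hence \emph{along the sequence (\ref{univ}) the roots of (\ref{airy}) converge to all the QNMs of $V$ in $\Pi$ and have no other limit points in $\Pi$. The error in each simple mode is at most $N^{-2+o(1)}$.}

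\subsection{Making the frequencies exact}

\noindent The remaining error can be removed by adjusting the heights in region II. Let $\omega_\alpha$ be the distinct QNMs of $V$ in $G$ with positive real part. Let $\mu_\alpha$ be their multiplicities, and put $d=\sum\mu_\alpha$. If $d=0$ no adjustment is needed. Choose a closed interval $I\subset(0,1)$ on which $V'\neq0$. When a small perturbation $g$ supported in $I$ is added to $V$, variation of parameters gives the first order change
\begin{equation}\label{var}
\delta D_V(\omega)=-\frac1{2i\omega}\int g(x)\,\psi_+(x,\omega)\,\psi_-(x,\omega)\,dx .
\end{equation}

\noindent We claim that the $d$ complex numbers $\partial_\omega^a\,\delta D_V(\omega_\alpha)$, $0\leq a<\mu_\alpha$, can be given arbitrary values by a smooth \emph{real} $g$. Otherwise a non-zero real linear functional annihilates all the attainable values. There are then constants $c_{\alpha a}$, not all zero, such that
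\begin{equation}\label{rel}
\re\sum_{\alpha,a}c_{\alpha a}\,\partial_\omega^a\big(\omega^{-1}\psi_+\psi_-\big)(x,\omega_\alpha)=0
\end{equation}
on $I$. The left side is real analytic in $x$, so (\ref{rel}) holds on the whole line.

\noindent Near $\omega_\alpha$, expand $\psi_-$ in a basis of solutions which is analytic in $\omega$ and has $f_+$ as its first member. The second coefficient is proportional to the Wronskian. Hence
\[
\omega^{-1}\psi_+\psi_-=c(\omega)f_+^2+O\big((\omega-\omega_\alpha)^{\mu_\alpha}\big),\qquad c(\omega_\alpha)\neq0 .
\]
By Leibniz's rule, (\ref{rel}) is therefore equivalent to a non-trivial relation of the same form with $f_+^2$ in place of $\omega^{-1}\psi_+\psi_-$. From (\ref{asym}) and Cauchy's formula,
\begin{equation}
\partial_\omega^a f_+^2(x,\omega_\alpha)=(2ix)^ae^{2i\omega_\alpha x}\big(1+o(1)\big),\qquad x\to+\infty .
\end{equation}
Among the terms present, select those with the largest $-\im\omega_\alpha$, and among these the ones with the largest $a$. Dividing by their common growth, we find that a non-trivial sum $\re\sum c_\alpha'e^{2ix\,\re\omega_\alpha}$ tends to zero. Its frequencies are distinct and positive, so its mean square is $\frac12\sum|c'_\alpha|^2>0$. This contradiction proves the claim.

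\noindent We can thus choose smooth real functions $g_1,\dots,g_{2d}$, supported in $I$, with the following property. If $D_V(\omega,\lambda)$ refers to the potential $V+\sum\lambda_\beta g_\beta$, then the map
\begin{equation}
\Phi_V:\mathbb{R}^{2d}\to\mathbb{C}^d,\qquad \Phi_V(\lambda)=\big(\partial_\omega^aD_V(\omega_\alpha,\lambda)\big)_{\alpha,\;a<\mu_\alpha},
\end{equation}
has an invertible real derivative at $\lambda=0$. Clearly $\Phi_V(0)=0$. If $V$ is even, then so is $\psi_+\psi_-$, and we replace $g_\beta(x)$ by $g_\beta(x)+g_\beta(-x)$. This merely doubles (\ref{var}).

\noindent Define $\Phi_P$ in the same way for the polygon with heights
\begin{equation}\label{corr}
v_j=w(jh)+\sum_{\beta=1}^{2d}\lambda_\beta\,g_\beta(jh).
\end{equation}
Only region II is affected. The argument leading to (\ref{D}) gives $D_P(\omega,\lambda)-D_V(\omega,\lambda)=O(\epsilon)$, uniformly for complex $\lambda$ with $|\lambda|\leq1$. Both functions are analytic in $\omega$ and $\lambda$. By Cauchy's estimates, $\Phi_P-\Phi_V$ and its first derivatives are $O(\epsilon)$ near $\lambda=0$. The map
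\[
\lambda\mapsto\lambda-\Phi_V'(0)^{-1}\Phi_P(\lambda)
\]
therefore has Lipschitz constant at most $1/2$ on a small fixed ball in $\mathbb{R}^{2d}$, and it moves the centre by $O(\epsilon)$. It has a fixed point $\lambda=O(\epsilon)$, at which $\Phi_P=0$.

\noindent With this $\lambda$, the function $D_P$ vanishes to order at least $\mu_\alpha$ at $\omega_\alpha$. Since $P$ is real, it does so at $-\bar\omega_\alpha$ as well. The heights have changed by only $O(\epsilon)$, so (\ref{D}) and the count in Result 1 remain valid. Hence $P$ has no further zeros in $G_h$.

\noindent We must still empty the wedges at the non-zero Bragg frequencies. The polygon is supported in $|x|\leq X+1$ and has $\|P\|_1\leq C$, so $Q_P(\Gamma)\leq Ce^{4\Gamma X}$. By (\ref{upper}), it has no QNM with $\im\omega\geq-\Gamma$ and $|\omega|\geq C_1e^{2\Gamma X}$, where $C_1$ does not depend on $h$. All points of $G\setminus G_h$ have $|\omega|>\pi/(2h)$. The wedges are therefore empty as soon as
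\begin{equation}\label{fine}
h\leq\frac{\pi}{2C_1}\,e^{-2\Gamma X}.
\end{equation}

\noindent Now let $\Gamma,\delta>0$ be given. Choose $\theta$ close to $\pi/2$ and $\gamma$ small, and increase $\Gamma$ slightly if necessary. Then $G$ contains all points with $-\Gamma\leq\im\omega\leq0$, $|\re\omega|\geq\delta$, and has no QNM of $V$ on its boundary. Take $n=1$, $p=\pi/(2\theta)$ and $L$ large. Next take an integer $X$ which obeys (\ref{cond}), and lastly an integer $1/h$ which obeys (\ref{fine}).

\noindent The heights (\ref{corr}) are positive, because $w$ is bounded below on the support of the $g_\beta$ and $\lambda=O(\epsilon)$. If $V$ is even and decreases for $x>0$, then $w$ decreases there too, and $w'\leq V'\chi\leq-c<0$ on $I$. The corrected heights then still decrease with $|j|$. We arrive at our main result.

\medskip
\noindent\textbf{Result 2 (exact agreement).} \emph{Let $V$ be a smooth barrier and let $\Gamma,\delta,\epsilon_0>0$. There is a finite sum $P$ of triangular barriers with positive heights such that $\|P-V\|_1+\|P-V\|_\infty<\epsilon_0$, and such that $P$ and $V$ have exactly the same QNMs, with the same multiplicities, in the region}
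\begin{equation}\label{region}
\im\omega\geq-\Gamma,\qquad|\re\omega|\geq\delta .
\end{equation}
\emph{If $V$ is even, so is $P$. If in addition $V$ has a single hump, so does $P$.}
\medskip

\noindent In view of Section II, there is thus a wormhole, exactly flat outside a finite region, whose spherically symmetric scalar QNMs in (\ref{region}) are precisely those of the Ellis--Bronnikov wormhole.

\noindent Results 1 and 2 also hold for step potentials. Give each cell inside $|x|\leq X$ the value of $w$ at its midpoint, and sample the $g_\beta$ in the same way. The generating function becomes $u_P(z,s)=w(z+h/2)$. The sampling error is now $O(h)$, so $h^2$ is replaced by $h$ in (\ref{eps}). Nothing else in the proofs changes.

\subsection{The modes near the imaginary axis}

\noindent Can one take $\delta=0$ in (\ref{region})? And could some other scheme converge to wrong frequencies? For symmetric barriers both questions can be settled in general. Let $V$ be an even smooth barrier. Let $U_q$ be \emph{any} real, even, integrable potentials of finite range with $\|U_q-V\|_1\to0$.

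\noindent To the left of the support of $U_q$ we have $f_+=a_qe^{i\omega x}+b_qe^{-i\omega x}$, where
\begin{equation}
a_q=\frac{\W_{U_q}}{2i\omega},\qquad b_q=\frac1{2i\omega}\int e^{2i\omega y}\,U_q\,m\,dy .
\end{equation}
These are analytic for $\omega\neq0$. We use the iteration of (\ref{volt}), in which $|k|\leq1/|\omega|$ for $\im\omega\geq0$. It shows that $a_q\to a_V$ locally uniformly on $\{\im\omega\geq0,\ \omega\neq0\}$, where $a_V$ has no zeros. It also shows that $b_q$ converges at each real $\omega\neq0$.

\noindent Evaluating the Wronskian of $f_+(x,\omega)$ and $f_+(x,-\omega)$ on both sides of the barrier gives $a_q(\omega)a_q(-\omega)-b_q(\omega)b_q(-\omega)=1$. Since $U_q$ is even, $f_+(-x,-\omega)$ is also a solution. Its Wronskian with $f_+(x,\omega)$ gives $b_q(-\omega)=-b_q(\omega)$. Hence
\begin{equation}\label{unit}
a_q(\omega)\,a_q(-\omega)=\big(1-b_q(\omega)\big)\big(1+b_q(\omega)\big).
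\end{equation}
Where there are no modes, $b_q$ omits the \emph{two} values $\pm1$. We can then use Montel's theorem \cite{schiff}: a sequence of analytic functions on a domain, all omitting the same two finite values, has a subsequence which converges locally uniformly, either to an analytic function or to infinity.

\noindent Let $\mathcal{D}\subset\mathbb{C}\setminus\{0\}$ be a connected open set which meets the real axis. Suppose that the number of QNMs of $U_q$ in each compact subset of $\mathcal D$ stays bounded. Let $\mathcal D'$ be the union of $\mathcal D\cap\{\im\omega<0\}$ and all open discs in $\mathcal D$ centred on the real axis. Each component of $\mathcal D'$ meets the real axis.

\noindent The number of zeros of (\ref{unit}) is locally bounded in $\mathcal D'$. For $a_q(\omega)$ this is our hypothesis. For $a_q(-\omega)$ it follows, below the real axis, from the convergence to $a_V(-\omega)\neq0$. In the discs it follows from $a_q(-\omega)=\overline{a_q(\bar\omega)}$.

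\noindent From any subsequence we may thus extract another, along which these zeros accumulate only on a discrete subset $Z$ of $\mathcal D'$. By Montel's theorem, a further subsequence of $b_q$ converges locally uniformly on $\mathcal D'\setminus Z$. The limit is finite, since it is finite at real points. The maximum principle extends the convergence across $Z$. The limit is fixed by its values on the real axis, so the whole sequence $b_q$ converges on $\mathcal D'$. By (\ref{unit}), $a_q$ converges locally uniformly on $\mathcal D\cap\{\im\omega\leq0\}$. Together with the convergence in the closed upper half-plane, this shows that
\begin{equation}\label{conv}
\W_{U_q}\ \text{converges locally uniformly on }\mathcal D .
\end{equation}
If $\mathcal D\subset\Pi$, the limit is $\W_V$ by analytic continuation, and the zeros converge by Hurwitz's theorem.

\noindent Suppose instead that $\mathcal D$ is an annulus centred at the origin. The $\W_{U_q}$ are entire, so by (\ref{conv}) and the maximum principle they converge in a full disc. Then $\W_V$ continues analytically to a neighbourhood of $\omega=0$. On the other hand, inserting $k(t)=\int_0^te^{-2\kappa\tau}d\tau$ in (\ref{born}) gives, for $\kappa>0$,
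\begin{equation}\label{lap}
-\W_V(i\kappa)-2\kappa-\int V\,dx=\int_0^\infty e^{-2\kappa\tau}\,d\mathfrak m(\tau),
\end{equation}
where each term $j\geq2$ of the series contributes a positive measure to $\mathfrak m$. The Laplace transform of a positive measure is singular at its abscissa of convergence, when this is finite (Ref.~\cite{widder}, Chapter II, Theorem 5b). The integral in (\ref{lap}) must therefore converge for some $\kappa<0$. The term $j=2$ then gives $Q_V(|\kappa|)<\infty$, and hence $\int e^{2|\kappa x|}V\,dx<\infty$. This is false for a power-law tail. The argument applies equally to any subsequence of the $U_q$, and so we have proved the following.

\medskip
\noindent\textbf{Result 3 (no false limits, and optimality).} \emph{Let $V$ be an even smooth barrier, and let $U_q\to V$ in $L^1$, with $U_q$ real, even and of finite range.}

\noindent\emph{(i) Let $\mathcal D\subset\Pi$ be open and connected, and let it meet the real axis. If the number of QNMs of $U_q$ in each compact subset of $\mathcal D$ stays bounded, then these QNMs converge in $\mathcal D$, with multiplicities, to those of $V$.}

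\noindent\emph{(ii) If $\int e^{\alpha|x|}V\,dx=\infty$ for every $\alpha>0$, as for the Ellis--Bronnikov potential, then the number of QNMs of $U_q$ in every annulus $0<\kappa_1<|\omega|<\kappa_2$ tends to infinity.}
\medskip

\noindent Thus Result 2 is false for (\ref{EB}) with $\delta=0$. Along the sequence (\ref{univ}), the extra modes required by (ii) cannot accumulate in $\Pi$. They must therefore accumulate at every point of the negative imaginary axis. The domain of convergence $\Pi$ cannot be enlarged by any symmetric scheme.

\subsection{Cutting off the tail abruptly}

\noindent Let us now see what happens without the window. Combs of modes near the real axis are known for widely separated scatterers \cite{froese} and for truncated potentials \cite{nollert,qian1,li}. The following argument shows that refining the mesh can never remove them.

\noindent Let $U_q\geq0$ have finite range, with $\|U_q\|_1$ bounded. No symmetry is assumed. Suppose that there are lengths $X_q\to\infty$ and a number $\kappa_0>0$ such that
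\begin{equation}\label{abrupt}
\log Q_{U_q}(\kappa)=2\kappa X_q+o(X_q)\qquad(0<\kappa<\kappa_0).
\end{equation}
For example, interpolate $V$ linearly on any mesh with cells of length at most $1$, and set the values at the two end nodes to zero. For (\ref{EB}) on $[-X,X]$ this gives $cX^{-4}e^{4\kappa X}\leq Q\leq Ce^{4\kappa X}$, so (\ref{abrupt}) holds with $X_q=2X$. For the Regge--Wheeler potential with right end $X$, the tail on the left is $O(e^{x/r_h})$. Then $cX^{-3}e^{2\kappa X}\leq Q\leq Ce^{2\kappa X}$ for $\kappa<1/(2r_h)$, and $X_q=X$.

\noindent The functions $F_q=X_q^{-1}\log|\W_{U_q}|$ are subharmonic. We use (\ref{upper}), and the maximum principle near $\omega=0$. They show that the $F_q$ are locally uniformly bounded above in $\im\omega>-\kappa_0$, with
\begin{equation}\label{F}
\limsup F_q(\omega)\leq F_0(\omega)=2\max(0,-\im\omega).
\end{equation}
By (\ref{lower}), $F_q(-i\kappa)\to2\kappa$. By (\ref{upper}), $F_q(iy)\to0$ for large fixed $y$.

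\noindent A locally bounded-above sequence of subharmonic functions either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic $F$. Along that subsequence $\limsup F_q\leq F$ everywhere, with equality almost everywhere (Ref.~\cite{hormander}, Theorem 4.1.9). Here the first alternative is excluded. Any limit $F$ satisfies $F\leq F_0$, with equality at a point of the upper half-plane and at a point of the strip $-\kappa_0<\im\omega<0$. Since $F_0$ is harmonic in each of these, the maximum principle gives $F=F_0$ in both. Thus $F_q\to F_0$ in $L^1_{\rm loc}$.

\noindent Applying $\nabla^2/(2\pi)$, we see that the counting measure of the QNMs, divided by $X_q$, tends to $1/\pi$ times length on the real axis.

\medskip
\noindent\textbf{Result 4 (abrupt cut-offs).} \emph{Let $U_q\geq0$ have finite range and bounded integrals, and let (\ref{abrupt}) hold. For $\xi_1<\xi_2$ and any $0<\kappa<\kappa_0$, however small, the number of QNMs with $\xi_1\leq\re\omega\leq\xi_2$ and $\im\omega\geq-\kappa$ is $(\xi_2-\xi_1)X_q/\pi+o(X_q)$.}

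\subsection{The time domain profile}

\noindent The barriers of Results 1 and 2 also reproduce the strength with which each mode is excited. The Green function is $-\psi_-(x_<)\psi_+(x_>)/(2i\omega D)$. The estimates of region II hold on any fixed interval in $x$. On a small fixed circle around a QNM of $V$, the Green functions of $P$ and $V$ therefore differ by $O(\epsilon)$. So do the sums of the enclosed residues.

\noindent The waveforms themselves converge as well. Let $\phi_P$ and $\phi_V$ have the same square-integrable initial data. The operator $H=-\partial_x^2+P$ is non-negative, so $\sin(t\sqrt H)/\sqrt H$ has norm at most $t$. Duhamel's formula gives
\begin{equation}
\|\phi_P(t)-\phi_V(t)\|_2\leq\|P-V\|_\infty\int_0^t(t-t')\,\|\phi_V(t')\|_2\,dt' .
\end{equation}
This elementary bound holds for abrupt cut-offs too, in agreement with the waveforms computed in \cite{daghigh}. With the window, the poles and their residues converge along with the waveform.

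\section{SUMMARY AND DISCUSSION}

\noindent We set out to replace the one-triangle fit of \cite{ddk} by a controlled approximation which is still solvable in Airy functions. Equal spacing allows the sum over cells to be rotated into the complex plane, and the analytic window survives this rotation. Together they give convergence of every QNM off the negative imaginary axis. A correction with finitely many parameters, on a sufficiently fine mesh, then makes the spectrum exact in the region (\ref{region}).

\noindent This supplies what Nollert \cite{nollert} found missing in his step potentials. Our potentials have finite range and have discontinuities in the value or the slope. They thus belong to the class for which completeness of the modes was argued in \cite{ching}; we have not re-examined that argument. Yet they retain the original modes. There is no conflict with the high overtone results of \cite{qian1,qian2}. Those concern a fixed potential and modes whose damping grows without bound, and such modes lie outside (\ref{region}).

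\noindent Some limitations should be noted. The construction relies on cancellations between the reflections from distant cells. An arbitrary error in a height at position $x$ is still weighted by $e^{2|\im\omega||x|}$, so the spectrum remains unstable under general perturbations \cite{jaramillo,cheung}. The parameters in (\ref{univ}) and (\ref{fine}) were chosen to keep the proofs short, and they involve very many triangles. We make no claim of numerical efficiency. Purely imaginary frequencies of $V$ are not covered. Finally, Result 3 uses reflection symmetry through (\ref{unit}). We have not decided whether the extra modes near the imaginary axis can be avoided for an asymmetric potential such as that of Schwarzschild.

\section{\bf CONCLUSION}

\noindent A finite sum of triangular barriers can be arbitrarily close to the Ellis--Bronnikov, Regge--Wheeler or Zerilli potential and have exactly its quasi-normal frequencies, down to any prescribed damping and outside an arbitrarily thin strip around the imaginary axis. For symmetric approximations of the Ellis--Bronnikov potential, that strip cannot be dispensed with.

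\end{document}
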